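\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title{Weighted sums of polygonal numbers: all class number formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E25, 11E41, 11F50, 11D85}
\keywords{Polygonal numbers, Hurwitz class numbers, Jacobi forms, one-class genera}

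\begin{abstract}
Li and Wang expressed the number of representations of an integer by four generalized $m$-gonal numbers through Hurwitz class numbers, by one formula valid for every $m$. We determine all $t\geq 4$ and all coprime positive coefficients $a_1,\dots,a_t$ for which the weighted sum of $t$ generalized $m$-gonal numbers has a formula of this kind. There are exactly $35$ such vectors. Eighteen of them have four entries, and we give their formulas explicitly. The same $35$ vectors are those for which the associated product of Jacobi theta series is an Eisenstein series, and also those for which the generating function for triangular numbers is an Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

For $m\geq 3$, the generalized $m$-gonal numbers are the values of $p_m(x)=(m-2)\binom{x}{2}+x$ at $x\in\ZZ$. Their additive theory goes back to Fermat, Lagrange, Gauss and Cauchy, and the counting of representations goes back to Jacobi's four-square formula. Let $a=(a_1,\dots,a_t)$ be a vector of $t\geq 4$ positive integers with greatest common divisor $1$, taken up to order. We put $A=\sum a_i$, $\Delta=\prod a_i$ and
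\[
R_{m,a}(N)=\#\{x\in\ZZ^t: a_1p_m(x_1)+\dots+a_tp_m(x_t)=N\}.
\]
These numbers are coefficients of a modular form whose level grows with $m$, so one normally expects only asymptotic formulas (see \cite{Bru26} for the unweighted case). Nevertheless, exact formulas valid for all $m$ were found by Gritsenko and Wang \cite{GW18} for eight equal coefficients, and by Li and Wang \cite{LW24} for $(1,1,1,1)$ and $(1,1,3,3)$. To describe their shape, we set
\[
c(k,r)=\#\Big\{x\in\ZZ^t:\sum a_i\tbinom{x_i}{2}=k,\ \sum a_ix_i=r\Big\},\qquad D=D(k,r)=A(2k+r)-r^2 .
\]
By the Cauchy--Schwarz inequality $c(k,r)=0$ when $D<0$, and therefore
\begin{equation}\label{eq:R}
R_{m+2,a}(N)=\sum_{\substack{k,r\in\ZZ,\ D\geq 0\\ mk+r=N}}c(k,r)\qquad(m\geq 1,\ N\geq 0).
\end{equation}
After a change of variables, \cite[Theorem 1.1]{LW24} is \eqref{eq:R} for $a=(1,1,1,1)$, with summand $12H(D)$ for odd $r$ and $12H(4D)-24H(D)$ for even $r$. Here $H$ is the Hurwitz class number, with $H(0)=-1/12$.

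\begin{definition}
For even $t$, the \emph{basic function} is Cohen's function $F(n)=H(t/2-1,n)$ of \cite{Coh75}, which is $H(n)$ when $t=4$. For odd $t$, the basic functions are $F(n)=\sum_{d\mid n}\chi(n/d)\chi'(d)d^{(t-3)/2}$, where $\chi,\chi'$ are Dirichlet characters. They are taken to be zero at non-integers. A function $f:\ZZ^2\to\CC$ is \emph{of class number type} if for $D>0$ it is a finite sum
\begin{equation}\label{eq:type}
f(k,r)=\sum_j w_j(k,r)F_j(\lambda_jD),
\end{equation}
where the $F_j$ are basic, $\lambda_j\in\QQ_{>0}$, and the $w_j$ are periodic in both variables. We say that $a$ \emph{has a class number formula} if, for some such $f$, equation \eqref{eq:R} holds with $f$ in place of $c$ for infinitely many $m$ and all $N\geq 0$.
\end{definition}

Our main result finds every vector with this property.

\begin{theorem}\label{th:main}
The vector $a$ has a class number formula if and only if $A\leq 8$ or $a$ is one of
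\begin{equation}\label{eq:list}
\begin{gathered}
(1,3,3,3),\ (1,3,3,6),\ (1,3,6,6),\ (1,5,5,5),\ (1,1,3,9),\ (1,3,3,9),\ (1,3,9,9),\\
(1,3,3,3,3),\ (1,3,3,3,6),\ (1,3,3,3,3,3).
\end{gathered}
\end{equation}
In these cases the formula holds for all $m\geq 1$.
\end{theorem}

We call these vectors \emph{listed}. There are $18,9,5,2,1$ of them for $t=4,5,6,7,8$, and none for $t\geq 9$.

For $t\geq 5$ the formulas come from Lemma \ref{lem:average}, and we do not tabulate them. For $t=4$ we write all of them down. For integers $n\geq 0$ with $n\equiv 0,3\pmod 4$ we use the modified class numbers (cf.\ \cite{BSZ19,LSZ22})
\[
H^{(p)}(n)=H(p^2n)-pH(n),\qquad H^{(p,l)}(n)=(l+2)H^{(p)}(n)-H^{(p)}(l^2n),
\]
and we let them vanish at all other rational numbers.

\begin{theorem}\label{th:explicit}
For the eighteen listed vectors with $t=4$, the summand of \eqref{eq:R} is as follows.
\begin{enumerate}
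\item If $A\neq 8,16$, it is given by Table \ref{tab:1}, where $\beta=2$ if $A\mid 2r$ and $\beta=1$ otherwise.
\item For $a=(1,1,1,5)$, $(1,1,3,3)$, $(1,3,3,9)$, $(1,5,5,5)$ let $F(D)$ be, respectively,
\[
\tfrac32H^{(5)}(5D),\qquad H^{(3)}(D),\qquad \tfrac12\mathbf 1_{3\mid D}H^{(3)}(D),\qquad 3H(D/5).
\]
Then $c(k,r)=F(D)$ for odd $r$. For even $r$, with $n=k+r/2$,
\[
c(k,r)=\sum_{d\mid(n,r,A/2)}\leg{\Delta}{d}\,d\,F\Big(\frac{D}{d^2}\Big)-\sum_{d\mid(n,r/2,A/8)}\leg{\Delta}{d}\,d\,F\Big(\frac{D}{4d^2}\Big).
\]
\item For the remaining three vectors, $c(k,r)=wF(D)$ with $F$ and $w$ as in Table \ref{tab:2}. There $[w_0,\dots,w_{l-1}]$ stands for $w_{e\bmod l}$, where $e=D/\gcd(r^2,2A)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The numbers $c(k,r)$ for $A\neq 8,16$}\label{tab:1}
\renewcommand\arraystretch{1.35}
\[
\begin{array}{c|l||c|l}
\hline
(1,1,1,1)&6\beta H^{(2)}(D)&(1,1,2,3)&\frac14\beta H^{(7,3)}(6D)\\
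(1,1,1,2)&\frac32\beta H^{(5)}(2D)&(1,3,3,3)&\frac32\beta H^{(5)}(D/3)\\
(1,1,1,3)&\frac32\beta^2H^{(3)}(3D)&(1,3,3,6)&\frac12\beta H^{(13)}(2D/3)\\
(1,1,1,4)&\frac34\beta H^{(2,7)}(4D)&(1,3,9,9)&\frac14\beta H^{(3,11)}(D/3)\\
(1,2,2,2)&\frac34\beta H^{(2,7)}(2D)&(1,1,2,2)&\frac12\beta(2+(-1)^r)H^{(2,3)}(4D)\\
\hline
(1,1,3,9)&\multicolumn{3}{l}{\frac14\beta\big(H^{(7,3)}(D/3)+\mathbf 1_{3\mid D-1}H^{(7,3)}(3D)\big)}\\
\hline
\end{array}
\]
\end{table}

\begin{table}[ht]
\caption{The function $F$, and the weight $w$ according to $\gcd(r,A)$}\label{tab:2}
\renewcommand\arraystretch{1.35}
\[
\begin{array}{c|c|c|c}
\hline
a&(1,1,2,4)&(1,2,2,3)&(1,3,6,6)\\
F(D)&H^{(2)}(8D)&H^{(2,3)}(12D)&H^{(2)}(4D/3)\\
\hline
1&1/2&1/4&1/2\\
2&1&1/2&1\\
4&[0,2,8,2,8,2,0,2]&[0,3,2,1]&[0,6,0,2]\\
8&[12,2,4,2,4,2,12,2]&[3,0,1,2]&[0,0,12,4,8,0,4,4]\\
16&&&[12,4,0,0,4,4,8,0]\\
\hline
\end{array}
\]
\end{table}

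The formulas of \cite{GW18,LW24} were obtained by writing a product of Jacobi theta series as an Eisenstein series. With $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and $\theta(\tau,z)=\sum_{n\in\ZZ+1/2}q^{n^2/2}\zeta^n$, the relevant product is
\[
\phi_a(\tau,z)=\prod_{i=1}^t\theta(a_i\tau,a_iz)=q^{A/8}\zeta^{-A/2}\sum_{k,r}c(k,r)q^k\zeta^r .
\]
By an Eisenstein series we mean a holomorphic modular form on a congruence subgroup which is orthogonal to all cusp forms. We call $\phi_a$ a Jacobi--Eisenstein series if the components $\sum_kc(k,r)q^{D}$ of its theta decomposition (with $\tau$ rescaled) are Eisenstein series for all $r$.

\begin{theorem}\label{th:Eis}
The following conditions are equivalent.
\begin{enumerate}
\item The vector $a$ is listed.
\item The form $\phi_a$ is a Jacobi--Eisenstein series.
\item The form $\Theta_a(\tau)=\phi_a(\tau,0)=\sum_NR_{3,a}(N)q^{N+A/8}$ is an Eisenstein series.
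\end{enumerate}
\end{theorem}

Thus a class number formula for all $m$ exists precisely when no cusp form appears in the single case of triangular numbers.

We mention some earlier work. The passage from $R_{m,a}$ to $c$ is Cauchy's. Exact evaluations of $c$ for a small number of variables go back to Pall \cite{Pal31}, Kloosterman \cite{Klo42} and van der Blij \cite{vdB47}. Weighted forms of Cauchy's lemma, which concern the positivity of $c$, are used in \cite{MS17,Kim20}. The bound $A\leq 8$ is familiar from relations between sums of squares and sums of triangular numbers \cite{ACH05,BCH08}, and formulas for $R_{3,a}$ for quadruples in \eqref{eq:list} appear in \cite{Coo09,WS}. Class number formulas for many one-class ternary forms are given in \cite{LWZ26}; Theorem \ref{th:explicit} is a computation of the same nature for cosets of ternary lattices. The main new point of this paper is that the list is complete.

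The proof has two steps. We first show that each of the properties above forces a certain genus to have a single class. This is not automatic for theta series, and it rests on the fact that a rectangular box has as many vertices as a Delaunay polytope can have. We then determine the one-class genera by the mass formula. No machine computation is needed. The case $t=3$ leads to one-class genera of binary forms and is not treated.

Section \ref{sec:genera} introduces the genera. Section \ref{sec:reduction} carries out the first step. Theorems \ref{th:main} and \ref{th:Eis} are proved in Section \ref{sec:class}, and Theorem \ref{th:explicit} in Section \ref{sec:explicit}.

\section{Genera and their theta series}\label{sec:genera}

We equip $W=\QQ^t$ with $\latt{x,y}=\sum a_ix_iy_i$ and $Q(x)=\latt{x,x}$. Let $L=L_a=\ZZ^t$, with standard basis $u_1,\dots,u_t$, and put
\[
v=u_1+\dots+u_t,\qquad X=X_a=v+2L,\qquad V=v^\perp .
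\]
Then $\Theta_a=\sum_{x\in X}q^{Q(x)/8}$. Let $\pi$ be the orthogonal projection onto $V$, and let $P=\pi(L)$. We also write $D$ for the quadratic form $AQ$ on $V$. Then $c(k,r)$ is the number of vectors on which this form has the value $D(k,r)$ in
\[
Y_r=\pi\{x\in L:\latt{x,v}=r\}.
\]
This set is a coset of $L\cap V$ and depends only on $r$ modulo $A$.

We identify $\Orth(V)$ with the stabilizer of $v$ in $\Orth(W)$. The genus of $(L,v)$ consists of the pairs $(gL,v)$ with $g$ in the adelic group $\Orth(V_\Ad)$, and the genus of $X$ consists of the cosets $gX$ with $g\in\Orth(W_\Ad)$. We denote the numbers of isometry classes by $\cl(L,v)$ and $\cl(X)$. They are defined for any vector of positive integers and are unchanged by scaling. The vectors of norm $A$ in $X$ are $(\pm1,\dots,\pm1)$, and they form one orbit under sign changes. Hence
\begin{equation}\label{eq:XtoL}
\cl(X)=1\ \Longrightarrow\ \cl(L,v)=1 .
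\end{equation}

The \emph{density} of a quadratic form on a coset of a $\ZZ_p$-lattice is the density of the image of the Haar probability measure of the coset. We use the Siegel--Weil theorem in the following form \cite{vdB49,Wei65,Shi04}. Let $Y$ be a lattice coset in a positive definite rational space of dimension $d\geq 3$. The theta series of the cosets in its genus differ by cusp forms. Their average, taken with the usual positive weights, is an Eisenstein series. Its coefficient at $n>0$ is a constant times $n^{d/2-1}\prod_p\delta_p(n)$, where $\delta_p$ is the density on $Y_p$. In particular, the theta series of $Y$ is an Eisenstein series if and only if it equals this average.

Let $\bar c(k,r)$ be the weighted average of $c(k,r)$ over the genus of $(L,v)$. It is an integral over $\Orth(V)\backslash\Orth(V_\Ad)$, so for every $r$ it is the genus average for $Y_r$. Thus $\phi_a$ is a Jacobi--Eisenstein series if and only if $c=\bar c$.

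Suppose that $t=2\kappa+2$, and let $h_p$ be the density of $(-1)^\kappa(x_0^2-4\sum_{i=1}^\kappa x_iy_i)$ on $\ZZ_p^{t-1}$. The standard Euler product for Cohen's numbers (cf.\ \cite[\S2]{EZ85}) reads
\begin{equation}\label{eq:Euler}
H(\kappa,n)=C_\kappa\, n^{\kappa-1/2}\prod_ph_p(n)\qquad(n>0)
\end{equation}
with $C_\kappa\neq0$. Separating primitive and imprimitive vectors gives
\begin{equation}\label{eq:rec}
h_p(p^2n)=\gamma_p+p^{3-t}h_p(n)\qquad(n\in\ZZ_p)
\end{equation}
with a constant $\gamma_p>0$. For $t=4$ we have $\gamma_2=3/2$, and $\gamma_p=1-p^{-2}$ for odd $p$.

\begin{lemma}\label{lem:average}
For every $a$, the function $\bar c$ is of class number type.
\end{lemma}

\begin{proof}
We may fix $r$ modulo $A$. If $t$ is odd, then $\sum_k\bar c(k,r)q^D$ is an Eisenstein series of integral weight $(t-1)/2\geq2$ on some $\Gamma_1(M)$, and Hecke's basis of this space gives the claim.

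Let $t$ be even, and let $\delta_p$ be the density of the form $\Delta D$ on $Y_{r,p}$. This form has square determinant, as does the form defining $h_p$. So $\delta_p=h_p$ for $p\nmid 2A\Delta$.

For any $p$, the Fourier transform of $\delta_p$ at $u$ is a Gauss integral. For large $|u|_p$ it vanishes if $0\notin Y_{r,p}$. Otherwise it is a non-zero constant times $|u|_p^{-(t-1)/2}$ times the quotient of the Weil indices of $u\Delta D$ and $\Delta D$. That quotient depends only on $u$, the dimension and the determinant \cite{Wei64}. Hence for a suitable constant $C$ the function $\delta_p-Ch_p$ has a compactly supported Fourier transform, and so it is periodic. By \eqref{eq:rec},
\[
\delta_p(n)=w_p(n)h_p(n)+w_p'(n)h_p(p^2n)\qquad(n\in\ZZ_p)
\]
with $w_p,w_p'$ periodic. We multiply these identities for $p\mid 2A\Delta$. Since $h_p$ is invariant under unit squares, \eqref{eq:Euler} shows that $\bar c$ is a combination, with periodic coefficients, of the $H(\kappa,d^2\Delta D)$ for square-free $d\mid 2A\Delta$.
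\end{proof}

The next lemma is a lattice case of a theorem of Danzer and Gr\"unbaum \cite{DG62}. We include a short proof.

\begin{lemma}\label{lem:box}
Let $\Lambda$ be a positive definite lattice of rank $t$, and let $v\in\Lambda$. Suppose that $K(x)=Q(x)-\latt{x,v}$ is non-negative on $\Lambda$. Then its zero set $S\subset\Lambda$ has at most $2^t$ elements. If $|S|=2^t$, then $v$ is the sum of an orthogonal basis of $\Lambda$.
\end{lemma}

\begin{proof}
For $x,y\in S$ and $z\in\Lambda$ we have
\[
Q(x-y+2z)-Q(x-y)=2K(x+z)+2K(y-z)\geq0 .
\]
So $x-y$ is shortest in its class modulo $2\Lambda$. In particular $S$ injects into $\Lambda/2\Lambda$.

Assume $|S|=2^t$. Let $e$ be a strict Voronoi vector, that is, $e\neq0$ and $\pm e$ are the only shortest vectors in $e+2\Lambda$. For every $x\in S$ one of $x\pm e$ lies in $S$, which gives $\latt{2x-v,e}=\pm Q(e)$. Since $0\in S$, we get $\latt{v,e}=\pm Q(e)$ and $\latt{x,e}\in Q(e)\ZZ$. If $e'$ is another strict Voronoi vector, then one of $\pm e'$ lies in $S$. So $\latt{e,e'}$ lies in $Q(e)\ZZ$, and by symmetry in $Q(e')\ZZ$. By Cauchy--Schwarz, $e'=\pm e$ or $e'\perp e$. The strict Voronoi vectors generate $\Lambda$, and the lemma follows.
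\end{proof}

\section{Reduction to class number one}\label{sec:reduction}

\begin{proposition}\label{prop:formula}
The vector $a$ has a class number formula if and only if $c=\bar c$. The formula then holds for all $m\geq1$.
\end{proposition}

\begin{proof}
If $c=\bar c$, we apply Lemma \ref{lem:average} and \eqref{eq:R}. Conversely, let $f$ give a class number formula, and let $D=D(k,r)>0$. The substitution
\[
(k,r)\mapsto\big(k+\xi r+A\tbinom{\xi}{2},\ r+A\xi\big)
\]
comes from $x\mapsto x+\xi v$. It preserves $D$ and $c$, and it preserves $f$ if $\xi$ is sufficiently divisible. So to compare $f$ and $c$ we may assume $k>0$. For large $m$ we have $N=mk+r\geq0$ and $D(k+j,r-mj)<0$ for all $j\neq0$. Hence $f(k,r)=c(k,r)$.

It follows that $s=c-\bar c$ has the form \eqref{eq:type}. We fix $r$ and regard $s$ as a function of $D$. It gives the coefficients of a cusp form of weight $(t-1)/2$. Fix $D>0$ and a sufficiently divisible modulus $M$, depending on $D$. For $\ell\equiv\pm1\pmod M$, the periodic coefficients take the same values at $D$ and at $\ell^2D$.

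Let $t\geq5$, and let $\ell\equiv1\pmod M$ be prime. Passing from $D$ to $\ell^2D$ multiplies every $F_j(\lambda_jD)$ by $\ell^{t-3}-\ell^{t/2-2}+1$ if $t$ is even, and by $\ell^{t-3}+\ell^{(t-3)/2}+1$ if $t$ is odd. But $s(\ell^2D)=o(\ell^{t-3})$, by Hecke's bound for $t\geq6$ and by the Ramanujan bound in weight $2$ for $t=5$. So $s(D)=0$.

Let $t=4$, and let $\ell$ be a product of distinct primes $p\equiv-1\pmod M$. These primes are inert in every $\QQ(\sqrt{-\lambda_jD})$, so
\[
s(\ell^2D)=s(D)\prod_{p\mid\ell}(p+2).
\]
A cusp form of weight $3/2$ is the sum of unary theta series and a form whose Shimura lifts are cuspidal \cite{Cip83}. Hence $s(\ell^2D)=O(\ell)$. Since $\prod(1+2/p)$ diverges over the primes $p\equiv-1\pmod M$, again $s(D)=0$.
\end{proof}

\begin{proposition}\label{prop:pair}
If $c=\bar c$, then $\cl(L,v)=1$.
\end{proposition}

\begin{proof}
We have $c(k,r)=0$ for $k<0$, and $\sum_rc(0,r)=2^t$. By the first fact, Lemma \ref{lem:box} applies to every pair in the genus. By the second, $|S|=2^t$ for each of them. So every pair in the genus is isometric to some $(L_b,v)$, and
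\[
G_a=\sum_bw_bG_b,\qquad G_b=\prod_{i=1}^t\sum_{x\in\ZZ}q^{b_ix^2}\zeta^{b_ix},
\]
where $w_b>0$, $\sum w_b=1$, and $a$ is one of the $b$.

Let $n$ be the smallest entry occurring in any $b$, and let $\mu_b$ be its multiplicity in $b$. The coefficients of $q^n\zeta^n$ and $q^{2n}\zeta^0$ in $G_b$ are $\mu_b$ and $\mu_b(\mu_b-1)$. Comparing them gives $\sum w_b(\mu_b-\mu_a)^2=0$. So all $\mu_b$ are equal. We cancel the corresponding factors and repeat the argument. Thus every $b$ equals $a$.
\end{proof}

\begin{proposition}\label{prop:coset}
If $\Theta_a$ is an Eisenstein series, then $\cl(X)=1$.
\end{proposition}

\begin{proof}
The series $\Theta_a=2^tq^{A/8}+\cdots$ equals its genus average. So no coset in the genus has a vector of norm below $A$. If such a coset is $v'+2L'$ with $Q(v')=A$, then Lemma \ref{lem:box} applies to $(L',v')$, because $Q(v'-2x)=A+4K(x)$. Hence each coset has at most $2^t$ vectors of norm $A$, and so exactly $2^t$. Therefore each coset is isometric to some $X_b$, and $\Theta_a=\sum w_b\Theta_b$ with $w_b>0$ and $\sum w_b=1$. For each prime $p$, the multiset $\{\ord_pb_i\}$ is independent of $b$.

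Let $M=2\operatorname{lcm}(a_1,\dots,a_t)$, and let $E$ be an odd divisor of $M$ with $\gcd(E,M/E)=1$. Define $b^E$ by $b^E_i=b_iE/\gcd(b_i,E)^2$. Then $\prod_ib_i^E$ is independent of $b$. Since $\theta(\tau,0)=2\eta(2\tau)^2/\eta(\tau)$, an Atkin--Lehner matrix of level $M$ and determinant $E$ sends $\Theta_b$ to $C_b\Theta_{b^E}$, with $C_b\neq0$. The differences of these images are cusp forms, and $\Theta_{b^E}(iy)\sim y^{-t/2}\prod_i(b_i^E)^{-1/2}$ as $y\to0$. So $C_b$ is independent of $b$, and
\begin{equation}\label{eq:AL}
\Theta_{a^E}=\sum_bw_b\Theta_{b^E}.
\end{equation}
The leading terms show that $\sum_ib_i^E$ is also independent of $b$.

The function $\Phi(y)=\log\theta(iy,0)-\log2+\pi y/4$ decays exponentially at infinity, and it equals $-\frac12\log y-\log2+O(y)$ near $0$. Hence, as $\delta\to0$,
\[
\int_\delta^\infty\Phi(y)\frac{dy}{y}=\tfrac14(\log\delta)^2+\log2\cdot\log\delta+\mathrm{const}+o(1).
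\]
Put $\ell(b)=\sum_i(\log b_i)^2$. The vectors $b^E$ have a common sum and a common product, so we obtain
\begin{equation}\label{eq:Jensen}
\int_0^\infty\Big(\log\Theta_{a^E}(iy)-\sum_bw_b\log\Theta_{b^E}(iy)\Big)\frac{dy}{y}
=\frac14\Big(\ell(a^E)-\sum_bw_b\ell(b^E)\Big).
\end{equation}
The integrand is non-negative, by \eqref{eq:AL} and Jensen's inequality.

We now average over $E$. For odd $p$, the exponent $\ord_pb_i^E$ takes the values $\ord_pb_i$ and $\ord_pM-\ord_pb_i$ equally often and independently of the other primes. Its mean is $\frac12\ord_pM$. On expanding the squares we see that the mean of $\ell(b^E)$ depends only on the multisets $\{\ord_pb_i\}$, and so not on $b$. Thus the right side of \eqref{eq:Jensen} has mean zero, and every integrand vanishes. For $E=1$, strict concavity gives $\Theta_b=\Theta_a$ for all $b$. Cancelling smallest entries one at a time, we get $b=a$.
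\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:Eis}}\label{sec:class}

We shall show that $\cl(X)=1$ for listed vectors, and that $\cl(L,v)=1$ only for listed vectors. Together with \eqref{eq:XtoL} and Propositions \ref{prop:formula}--\ref{prop:coset}, this proves both theorems.

\subsection{The listed vectors}
Let $A\leq8$. We use Kneser's gluing method. Embed $L$ in the standard lattice $\ZZ^A$ as the vectors which are constant on blocks of sizes $a_1,\dots,a_t$. Its orthogonal complement is the root lattice $R=\bigoplus\mathsf A_{a_i-1}$, and $X$ is the set of characteristic vectors orthogonal to $R$. Extend $g\in\Orth(W_\Ad)$ by the identity on $R$. Then $g\ZZ^A$ is odd unimodular of rank at most $8$, so it has an orthonormal basis $f_1,\dots,f_A$. We choose the signs so that some vector of $gX$ has positive coordinates. The roots of $R$ are orthogonal to it, so they have the form $f_i-f_j$. They therefore partition the $f_i$ into blocks of sizes $a_1,\dots,a_t$. It follows that $gX\cong X$.

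For an odd prime $p$, replacing $X_p=L_p$ by its dual lattice is an involution commuting with $\Orth(W_\Ad)$. So it preserves $\cl(X)$. Up to scaling, it inverts the $p$-part of every $a_i$. With $p=3$ or $5$, it sends each vector in \eqref{eq:list} without an entry $9$ to a vector with $A\leq8$. It also sends $(1,3,9,9)$ to $(1,1,3,9)$.

Finally let $a=(1,1,3,9)$ or $(1,3,3,9)$, and let $b$ be obtained by replacing $9$ by $1$. Then $X_a\cong\{x\in X_b:3\mid\latt{x,u_4}\}$. As $\cl(X_b)=1$, every coset in the genus is isometric to $\{x\in X_b:3\mid\latt{x,y}\}$ for some $y\in L_b\otimes\ZZ_3$ of norm $1$. At most three $b_i$ equal $1$, and the squares of the corresponding $y_i$ sum to $1$ modulo $3$. So exactly one of these $y_i$ is a unit, and the coset is isometric to $X_a$.

\subsection{Three obstructions}
We call $a$ \emph{good} if $\cl(L_a,v)=1$.

\begin{lemma}\label{lem:sub}
Every subvector of a good vector is good.
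\end{lemma}

\begin{proof}
Let $a=(b,b')$ be good, and let $(\Lambda,v_b)$ lie in the genus of $(L_b,v_b)$. Then $\Lambda\perp L_{b'}$ has an orthogonal basis with norms $a_i$ and sum $v$. Up to sign, these are its only indecomposable vectors. So the basis consists of the standard basis of $L_{b'}$ and an orthogonal basis of $\Lambda$ with norms $b_i$ and sum $v_b$.
\end{proof}

\begin{lemma}\label{lem:witness}
No vector with $t\geq5$ and $A=9$ is good. The vectors $(1,3,3,3,3,6)$, $(1,3,3,3,3,3,3)$ and the vectors $a$ in the following table are not good.
\[
\begin{array}{c|c|c||c|c|c}
a&n&x&a&n&x\\ \hline
(1,1,2,6)&2&(0,2,2,1)/3&(1,3,3,3,9)&4&(0,2,2,1,1)/3\\
(1,1,3,3,3)&2&(0,0,1,1,2)/3&(1,3,3,6,6)&4&(0,1,1,1,2)/3\\
(1,1,3,3,9)&2&(3,0,0,0,1)/3&(1,3,3,9,9)&4&(-2,4,1,2,1)/5\\
&&&(1,5,5,5,5)&4&(0,3,3,1,1)/5
\end{array}
\]
\end{lemma}

\begin{proof}
In the table, $x$ is $2$-integral with $Q(x)=n$ and $\latt{x,v}=2n$, and some entries of $a$ sum to $4n$. The two longer vectors inherit these properties from $(1,3,3,3,9)$ by splitting the entry $9$. If $t\geq5$ and $A=9$, then some entry is $1$ and some entries sum to $3$. We take $x_i=2/3$ on the latter and $x_i=1/3$ elsewhere, and the same properties hold with $n=2$.

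Let $x'$ have coordinates $1/2$ on entries summing to $4n$, and $0$ elsewhere. By Witt's theorem, $x'=\sigma x$ for some $\sigma\in\Orth(V)$. Put $g_2=\sigma$, and $g_p=1$ for odd $p$. Then $x'\in gL$ and $Q(x')<\latt{x',v}$. No vector of $L$ satisfies this inequality.
\end{proof}

Let $\Aut(a)$ be the group of permutations preserving $a$.

\begin{lemma}\label{lem:P}
Let $t=4$. Then $\Orth(P)=\{\pm1\}\times\Aut(a)$. If $a$ is good, then $P$ has class number one, and $A$ is a prime power or twice a prime power.
\end{lemma}

\begin{proof}
The vectors $\pi(u_i)$ generate $P$, have sum zero, and have inner products $-a_ia_j/A<0$. Hence the Voronoi cell of $P$ is a truncated octahedron whose hexagonal faces correspond to $\pm\pi(u_i)$ \cite{CS92}. An isometry thus permutes the $\pi(u_i)$ up to a common sign. The permutation preserves all products $a_ia_j$ with $i\neq j$, so it preserves $a$.

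Let $a$ be good. Since $\pi(gL)=gP$, the lattice $P$ has class number one. The lattice $L$ defines a surjection $\rho:P\to\ZZ/A\ZZ$, $\pi(x)\mapsto\latt{x,v}$. Suppose that $A=A_1A_2$ with coprime $A_1,A_2>2$. Let $g_p=-1$ on $V$ for $p\mid A_1$, and $g_p=1$ otherwise. Then $gP=P$, and $gL$ defines the surjection $u\rho$, where $u\equiv-1\pmod{A_1}$ and $u\equiv1\pmod{A_2}$. But $\Orth(P)$ sends $\rho$ only to $\pm\rho$. This is a contradiction.
\end{proof}

\subsection{The mass of $P$}\label{ss:mass}
Let $t=4$ and fix a prime $p$. Order the entries so that $n_i=\ord_pa_i$ is non-decreasing, so $n_1=0$, and put $\alpha=\ord_pA$. If $\alpha=0$, then $L_p=\ZZ_pv\perp P_p$. If $\alpha>0$, then $n_2=0$, and $v,u_1$ span a unimodular plane. Its complement $M$ in $L_p$ has determinant $a_2a_3a_4(A-a_1)$, and $P_p=\ZZ_p\pi(u_1)\perp M$. On the vector $\eta\pi(u_1)+y$ we have
\begin{equation}\label{eq:local}
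D=a_1(A-a_1)\eta^2+AQ(y),\qquad r\equiv a_1\eta\pmod{A\ZZ_p}.
\end{equation}
In both cases the Jordan splitting of $(P_p,Q)$ has exponents
\[
(e_1,e_2,e_3)=(n_2-\alpha,\,n_3,\,n_4).
\]
We put $d=e_3-e_1$. For $p=2$ the unimodular constituent is even, because $Q(x)\equiv\latt{x,v}\pmod2$, and all other non-zero constituents are odd.

Suppose there is a binary constituent, which we assume even if $p=2$. Let $\epsilon_p=1$ if it is isotropic and $\epsilon_p=-1$ otherwise. Then $\epsilon_p=\leg bp$, where $b$ is the prime-to-$p$ part of
\[
\begin{cases}
\Delta&\text{if $p\mid A$ (assuming $8\mid A$ when $p=2$)},\\
-a_1a_2a_3(a_1+a_2+a_3)&\text{if $p\nmid A$ and $n_2=n_3$},\\
-a_3a_4&\text{if $p\nmid A$ and $n_3=n_4$}.
\end{cases}
\]
When exactly three entries are odd, $\epsilon_2=-1$ means that these three are congruent modulo $4$.

The mass formula of Conway and Sloane \cite{CS88} gives $\sum1/|\Orth(P')|=\frac1{24}\prod_p\nu_p$, where $P'$ runs over the classes in the genus of $P$. The local factors are as follows.
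\begin{itemize}
\item For odd $p$, the factor $\nu_p$ is $1$, $\frac12p^{d-1}(p+\epsilon_p)$ or $\frac14p^{d-2}(p^2-1)$, according as the $e_i$ take one, two or three values.
\item If at least three entries are odd, then $\nu_2=1$ for $d=1$, and $\nu_2=2^{d-3}(2+\epsilon_2)$ for $d\geq2$.
\item If $d=0$ at $p=2$, then $\nu_2=1/2$ when $V$ is anisotropic at $2$, and $\nu_2=3/2$ otherwise.
\item In the other cases $\nu_2=3\cdot2^j$ with $j\in\ZZ$. Here $j\geq\max(-1,d-4)$ if the $e_i$ take two values, and $j\geq\max(0,e_2-e_1-3)$ if they take three.
\end{itemize}
Note that $\nu_2=1/2$ always implies that $V$ is anisotropic at $2$. By Hilbert reciprocity, $V$ is anisotropic at an odd number of primes.

\subsection{Vectors with four entries}
Let $a$ be good, with $t=4$ and $A\geq9$. By Lemma \ref{lem:P},
\begin{equation}\label{eq:mass}
\prod_p\nu_p=T,\qquad T=12/|\Aut(a)|.
\end{equation}
Here $T=12,6,3,2$ according as $a$ has distinct entries, one equal pair, two equal pairs, or three equal entries. The number $2\nu_2$ and all $\nu_p$ with $p$ odd are integers, so they divide $24$. If $64\mid A$, then $8\mid\nu_2$, which is impossible. If $27\mid A$, then $9\mid\nu_3$. If $p\geq5$ divides $A$, then $(p+1)/2$ or $(p-1)/2$ divides $\nu_p$, and $p^2\mid A$ would give $p\mid\nu_p$. By Lemma \ref{lem:P}, either $A\in\{16,32\}$, or $A$ and its odd prime factor $p$ appear below.
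\[
\begin{array}{c|cccccccc}
A&9,18&10&14&11,22&13,26&17,34&23,46&47,94\\ \hline
\nu_p&3,6&2,3,6&3,4,12&6&6&8&12&24
\end{array}
\]
In the first column $9\nmid\Delta$. In the last five columns $\leg\Delta p=1,-1,-1,1,1$, respectively.

Let $\omega$ be the product of the $\nu_p$ over the odd primes $p\nmid A$. Call such a prime \emph{regular} if $d=0$. This means that it divides no entry, or divides three entries to the same power. An irregular prime has $\nu_p\geq(p-1)/2$. It can have $\nu_p=1$ only if $p=3$, and then $V$ is anisotropic at $3$.

\medskip\noindent
\textbf{Case 1: exactly two entries are even.} Then $\nu_2=3\cdot2^j$, so all other factors in \eqref{eq:mass} are powers of $2$. Thus $A\in\{10,14,16,32,34\}$.

If $A=10$, then $\leg\Delta5=-1$. This leaves $(1,1,2,6)$, which Lemma \ref{lem:witness} excludes.

If $A=14$, then $\leg\Delta7=1$ and $\nu_2\omega=T/4$, so $T\geq6$. This leaves $(1,2,2,9)$, $(1,1,4,8)$, $(2,3,4,5)$, $(1,2,5,6)$ and $(1,3,4,6)$. They are excluded by $\nu_3\geq3$, $\nu_2\geq3$, $\nu_2\nu_5\geq6$, $\nu_3\nu_5\geq4$ and $\nu_2\nu_3\geq6$, respectively.

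If $A=16$, then $\nu_2$ is $6$ or $12$. If $\nu_2=6$, both even entries are $2$ modulo $4$, and $\omega=T/6$. But $\omega>1$ for $(1,2,2,11)$, $(2,2,3,9)$, $(2,2,5,7)$, and $\omega>2$ for $(1,2,6,7)$, $(2,3,5,6)$, $(1,2,3,10)$. Only $(1,3,6,6)$ remains. If $\nu_2=12$, the entries are distinct and $\omega=1$, so no prime $p\geq5$ divides an entry. This leaves $(1,3,4,8)$, with $\nu_2\geq24$, and $(1,2,4,9)$, with $\nu_3\geq3$.

If $A=32$ or $34$, then \eqref{eq:mass} forces $T=12$, $\omega=1$, and equal $2$-adic orders of the even entries. If a prime $p\geq5$ divides three entries, then $a=(2,5,10,15)$. Otherwise $A=s+2^xs'$, where $x\geq 1$ and $s,s'$ are sums of two distinct powers of $3$. This gives $(2,3,9,18)$ or $(1,6,9,18)$. All three vectors have $\nu_3=2$.

\medskip\noindent
\textbf{Case 2: all entries are odd.} Then $\nu_2=1$ if $A\equiv2\pmod4$, which rules out $A=34,94$. For $A=16,32$ we have $\nu_2=\frac A8\big(2+\leg\Delta2\big)$.

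If $A=10$, then $\nu_7\geq3$ for $(1,1,1,7)$, and $\nu_3\nu_5=12$ for $(1,1,3,5)$. Only $(1,3,3,3)$ remains.

If $A=14$, then $\nu_7>T$ for $(1,1,1,11)$, $(3,3,3,5)$, $(1,1,5,7)$, $(1,3,3,7)$, and $\nu_5\nu_7\geq9$ for $(1,3,5,5)$. Only $(1,1,3,9)$ remains.

If $A=16$, then $\omega>T/2$ for $(1,1,1,13)$, $(3,3,3,7)$, $(1,1,7,7)$, $(3,3,5,5)$, $(1,1,3,11)$, $(1,1,5,9)$. For $(1,3,5,7)$ we have $\nu_2=6$ and $\omega\geq6$. Only $(1,3,3,9)$ and $(1,5,5,5)$ remain.

If $A=18$, the only vector with distinct entries is $(1,3,5,9)$, and it has $9\mid\Delta$. So $\omega\leq2$, and the entries lie in $\{1,3,5,15\}$. As $9\nmid\Delta$, this leaves $(1,1,1,15)$ and $(3,5,5,5)$, where $\nu_3>T$.

If $A=22$ or $26$, then $\omega=T/6$. For $T=12$ the entries would be four distinct members of $\{1,3,5,9,15\}$, and no such sum equals $A$. For $T=6$, either a prime $p\geq5$ divides three entries, or all entries are powers of $3$. The first case gives $(1,5,5,15)$, with $\nu_3=2$. The second gives $(1,3,9,9)$.

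If $A=32$, then $T=12$ and $\omega\leq3$. The entries lie in $\{1,3,5,9,15\}$ or in $\{1,3,7,9,21\}$, so $a=(3,5,9,15)$ or $(1,3,7,21)$. Both have $\nu_2=12$ and $\omega>1$.

If $A=46$, then $T=12$ and $\omega=1$. Four distinct powers of $3$ do not sum to $46$. A prime $p\geq5$ divides three entries only for $(1,5,15,25)$, where $5$ is irregular.

\medskip\noindent
\textbf{Case 3: $A$ is odd.} If $A=17$, then $T=12$ and $\nu_2\omega=3/2$, so $\nu_2$ is not an integer. This leaves $(1,3,4,9)$, $(1,4,5,7)$, $(1,2,4,10)$, $(1,2,6,8)$ and $(2,4,5,6)$. Each has $\nu_2\geq3/2$ and $\omega\geq2$.

For $A=9,11,13,23,47$, the factor at the prime dividing $A$ is divisible by $3$. So $T\in\{6,12\}$, and $\nu_2$ and $\omega$ are powers of $2$. Hence $a$ is of one of the following kinds:
\begin{itemize}
\item[(i)] three entries are odd and the fourth is $2$ modulo $4$, so that $\nu_2=1$;
\item[(ii)] three entries are congruent to $-A$ modulo $4$ and the fourth is divisible by $4$;
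\item[(iii)] three entries are even of the same $2$-adic order, and $\nu_2=1/2$.
\end{itemize}

For $A=9$ this leaves $(1,1,2,5)$, with $\nu_3\nu_5\geq12$, and $(1,2,3,3)$, with $9\mid\Delta$.

For $A=11$, the condition $\leg\Delta{11}=1$ leaves $(1,1,2,7)$, with $\nu_2\nu_7\geq3$, and $(1,1,4,5)$, with $\nu_5=3$.

For $A=13$, kind (i) requires $\omega=T/6$. But $\omega$ is larger for $(1,1,2,9)$, $(1,2,3,7)$, $(1,2,5,5)$, $(2,3,3,5)$ and $(1,1,5,6)$. Only $(1,3,3,6)$ remains. Kind (ii) does not occur. Kind (iii) gives $(2,2,3,6)$, whose only anisotropic odd prime is $13$. By reciprocity it has $\nu_2\neq1/2$.

Let $A=23$ and $T=12$, so that $\nu_2\omega=1$. In kind (i) the odd entries must be $1,3,9$, so $a=(1,3,9,10)$. Kinds (ii) and (iii) give $(1,5,8,9)$, $(1,4,5,13)$, $(2,5,6,10)$ and $(1,2,6,14)$. All five have $\omega\geq3$.

There remain $(A,T)=(23,6)$ and $(47,12)$, where $\nu_2=1/2$ and $\omega=1$. Here $V$ is anisotropic at $2$ and isotropic at all $p\geq5$. By reciprocity it is isotropic at $3$, so $3$ is regular too. Hence there are pairwise coprime $g_1,\dots,g_4$, with product $G$, such that
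\[
a=(G/g_1,G/g_2,G/g_3,G/g_4)\ \text{in kind (iii)},\qquad a=(G/g_1,G/g_2,G/g_3,4G/g_4)\ \text{in kind (ii)}.
\]
In kind (ii) the $g_i$ are odd and $g_1\equiv g_2\equiv g_3\pmod4$. If $T=12$, then $A\geq30+15+10+6$ in kind (iii), and $A>4\cdot45$ in kind (ii). Both exceed $47$. If $T=6$, we may assume $g_1=g_2=1$. Then kind (iii) gives $47=2A+1=(2g_3+1)(2g_4+1)$, and kind (ii) gives $g_3\geq5$ and $A\geq31$. Both are impossible.

So every good vector with four entries is listed.

\subsection{Vectors with more entries}
We use induction on $t$. Let $a$ be good, with $t\geq5$ and $a_1\leq\dots\leq a_t$. By Lemma \ref{lem:witness} we may assume $A\geq10$. By Lemma \ref{lem:sub}, each proper subvector with at least four entries is a multiple of a listed vector. Every listed vector contains $1$, so $a_1$ divides all entries, and $a_1=1$. Let $b$ be the listed vector obtained by deleting $a_2$.

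Let $t=5$. If $b$ has sum at most $8$, then $a=(1,2,2,2,3)$, which contains the unlisted $(2,2,2,3)$. So $b$ is one of the seven quadruples in \eqref{eq:list}. The vector $(1,a_2,a_4,a_5)$ is listed and $(1,1,1,9)$ is not. This leaves $(1,3,3,3,3)$, $(1,3,3,3,6)$ and the six quintuples excluded in the table of Lemma \ref{lem:witness}.

Let $t\geq6$. If $b$ had sum at most $8$, then $a_2=a_3=1$ and $A\leq9$. So $b$ is one of the last three vectors in \eqref{eq:list}. Since $(1,a_2,3,3,3)$ is listed, $a_2=3$. Lemma \ref{lem:witness} now leaves only $(1,3,3,3,3,3)$. This completes the proofs of Theorems \ref{th:main} and \ref{th:Eis}. \qed

\section{A proof of Theorem \ref{th:explicit}}\label{sec:explicit}

If $D=0$, then $c(k,r)$ is $1$ for $A\mid r$ and $0$ otherwise. This agrees with the stated formulas, since $H^{(p)}(0)=(p-1)/12$ and $H^{(p,l)}(0)=(p-1)(l+1)/12$. The case $(1,1,1,1)$ is \cite[Theorem 1.1]{LW24}, so we omit it.

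Let $D>0$. Since $c=\bar c$, we have $c(k,r)=C\sqrt D\prod_p\delta_p$, where $\delta_p$ is the density on $Y_{r,p}$. By \eqref{eq:Euler}, each stated formula is also $\sqrt D$ times an Euler product. We shall show that the local factors are proportional at every prime. The constant is then fixed by the value $c(0,1)$, which is the number of entries equal to $1$. We write $\lambda D$ for the argument of the class number in Table \ref{tab:1} or in $F(D)$. In every case the form $\lambda D$ has square determinant.

\subsection{Odd primes}
A unimodular ternary form of square determinant has density $h_p$. Consider next a form $ux^2+pB(y,z)$ of square determinant, where $u$ is a unit, $B$ is unimodular and $\epsilon=\leg{-\det B}p$. Its density on $\ZZ_p$ is
\[
h_p^\epsilon(n)=1+\epsilon p\,(h_p(n)-1).
\]
Indeed, both sides equal $1+\epsilon\leg{-n}p$ for $p\nmid n$, and $1-\epsilon/p$ for $\ord_pn=1$. Both also satisfy
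\[
h_p^\epsilon(p^2n)=(1+\epsilon)(1-1/p)+h_p^\epsilon(n)/p .
\]
The density of $p^2ux^2+pB(y,z)$ is proportional to $\mathbf 1_{p\mid n}h_p^\epsilon(n)$. By \eqref{eq:rec}, the factor of $H^{(p)}$ or $H^{(p,l)}$ at $p$ is proportional to $h_p^-$, and the factor of $H^{(p,l)}$ at $l$ is proportional to $h_l^+$.

By \S\ref{ss:mass}, the form $\lambda D$ on $P_p$ has one of these three shapes, with the signs shown by the superscripts, apart from two exceptions treated below. The third shape occurs for $(1,1,2,3)$, $(1,2,2,3)$ and $(1,1,1,5)$, where $p\mid\lambda$, and for $(1,3,3,9)$, where it gives the factor $\mathbf 1_{3\mid D}$. If $p\mid A$, then $D\equiv-r^2\pmod p$. So the vectors of $P_p$ with value $D$ lie in $Y_{r,p}$ or in $Y_{-r,p}=-Y_{r,p}$, and these cosets coincide exactly when $p\mid r$. This gives the factor $\beta$.

The exceptions occur at $p=3$. For $(1,1,1,3)$, \eqref{eq:local} gives $D\cong5\eta^2+12y^2+180z^2$, with $\eta\equiv r\pmod3$. If $3\nmid r$, the density is $1=\frac34h_3^-(3D)$. If $3\mid r$, then $D/3$ has the second shape, and the density is $3h_3^-(D/3)$ with respect to $D$. To compare the two cases we measure both on the residue class of $D$ modulo $3$. With this normalization the first value is $1$ as stated, and the second is $h_3^-(D/3)=3h_3^-(3D)$. This gives the factor $\beta^2$.

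For $(1,1,3,9)$ we have $D\cong x^2+6y^2+18z^2$. The density is $h_3^+(D/3)$ if $3\mid D$, it is $2=3h_3^+(3D)$ if $D\equiv1\pmod3$, and it is $0$ otherwise. Since $\sqrt{3D}=3\sqrt{D/3}$, this matches the last row of Table \ref{tab:1}.

\subsection{The prime $2$ in part (1)}
Let $\sigma$ be the density of $x^2+y^2+z^2$ over $\ZZ_2$. It equals $3/2$ for $n\equiv1,2\pmod4$, it equals $1$ and $0$ for $n\equiv3$ and $7\pmod8$ respectively, and $\sigma(4n)=\sigma(n)/2$. By Gauss's three-square formula, the factor of $H^{(2)}(4n)$ at $2$ is proportional to $\sigma(n)$.

In the rows without a superscript $2$ we have $d=1$. Then $\lambda D$ has the shape $ux^2+4B$ for even $A$, and $4(ux^2+B)$ for odd $A$, where $B$ has odd discriminant. The first form is isometric to $4yz-x^2$, and $D$ determines $r$ modulo $2$. The second is the restriction of $4yz-x^2$ to even $x$, and here $\lambda D$ always lies in $4\ZZ_2$. In both cases $\delta_2$ is proportional to $h_2(\lambda D)$.

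In the other three rows $V$ is anisotropic at $2$, by reciprocity. For $(1,2,2,2)$, the form $D/2$ is $x^2+y^2+z^2$. For $(1,1,1,4)$, the form $D$ is the restriction of $x^2+y^2+z^2$ to vectors of even norm. For $(1,1,2,2)$, \eqref{eq:local} gives $D\cong x^2+4y^2+4z^2$. This sublattice of $\ZZ_2^3$ contains all vectors of norm $D\equiv0\pmod4$, and one third of those of norm $D\equiv1\pmod4$. This gives the factor $2+(-1)^r$ and proves part (1).

\subsection{The prime $2$ in parts (2) and (3)}
Now $A=8$ or $16$, and we take $a_1=1$ in \eqref{eq:local}. The number $1-A$ has a square root congruent to $1+A/2$ modulo $A$. So
\[
D\cong2A\,B(y)-\eta^2,\qquad \eta\in s+A\ZZ_2,
\]
where $s=r$ for even $r$, and $s=r+A/2$ for odd $r$. The form $B=\frac12Q|_M$ has discriminant $\Delta$, up to unit squares. It is therefore a unit multiple of the norm form of the maximal order of $\QQ_2[x]/(x^2-\Delta)$. Let $\rho$ be its density and put $n=(D+s^2)/(2A)$, which is $k+r/2$ for even $r$. Up to a constant factor,
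\begin{equation}\label{eq:integral}
\delta_2=\int_{\ZZ_2}\rho\big(\tfrac A2\xi^2+s\xi+n\big)\,d\xi .
\end{equation}

\emph{Part (2).} Put $\epsilon=\leg\Delta2$. Then $\rho(x)=(1-\epsilon/2)\sum_{0\leq j\leq\ord_2x}\epsilon^j$. Define
\[
I(\mu,s,n)=(1-\epsilon/2)^{-1}\int_{\ZZ_2}\rho(\mu\xi^2+s\xi+n)\,d\xi,\qquad D=4\mu n-s^2,\qquad h(D)=h_2(\Delta D).
\]
Since $\Delta(4B-\eta^2)\cong4yz-x^2$, we have $h(D)=(2-\epsilon)I(1,s,n)$ when $\mu=1$. For even $\mu$,
\[
I(\mu,s,n)=\begin{cases}(1-\epsilon/2)^{-1},&s\text{ odd},\\ 1,&s\text{ even},\ n\text{ odd},\\ 1+\epsilon I(\mu/2,s/2,n/2),&s,n\text{ even}.\end{cases}
\]
The factor at $2$ of the stated formula is $J(A/2,s,n)$, where
\[
J(\mu,s,n)=\sum_{d\mid(n,s,\mu)}\leg\Delta d\,h\Big(\frac D{d^2}\Big)-\frac12\sum_{d\mid(n,s/2,\mu/4)}\leg\Delta d\,h\Big(\frac D{4d^2}\Big).
\]
The second sum is present only when $2\mid s$ and $4\mid\mu$.

We claim that $J=\frac32I$ for $\mu=2,4,8$. If $s$ is odd, then $D\equiv7\pmod8$ and $J=h(D)=2+\epsilon$, as required. Let $s$ be even, so that $h(D)=\frac32+\frac12h(D/4)$ by \eqref{eq:rec}. If $\mu=2$ and $n$ is odd, then $h(D/4)=0$ and $J=\frac32$. If $\mu=2$ and $n$ is even, then
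\[
J=\tfrac32+(\tfrac12+\epsilon)(2-\epsilon)I(1,s/2,n/2)=\tfrac32\big(1+\epsilon I(1,s/2,n/2)\big).
\]
If $4\mid\mu$, the terms with $d=1$ contribute $\frac32$. The other terms occur only for even $n$, and they contribute $\epsilon J(\mu/2,s/2,n/2)$. The claim follows by induction, and it proves part (2).

\emph{Part (3).} Let $\chi$ be the Hilbert symbol $(\Delta,\cdot)_2$. For odd $u$ we have $\chi(2^ju)=\leg2u$ in the case $(1,1,2,4)$, and $\chi(2^ju)=(-1)^j\leg{-1}u$ in the other two cases. The norm form of the ramified field $\QQ_2(\sqrt\Delta)$ has density $1+\chi$. By reciprocity $V$ is anisotropic at $2$, so $2AB$ represents no non-zero square. Hence $\rho(x)=1-\chi(2Ax)$. With $\delta_2$ as in \eqref{eq:integral}, we obtain $c=wF(D)$, where
\begin{equation}\label{eq:w}
w=C\,\delta_2/\sigma(\lambda D/4).
\end{equation}
The value $c(0,1)$ gives $C=\frac34,\frac38,\frac34$ for the three columns of Table \ref{tab:2}. Where $\sigma$ vanishes, both $c$ and $F$ vanish, and $w$ is irrelevant.

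The polynomial in \eqref{eq:integral} is equidistributed on $n+\gcd(r,A)\ZZ_2$ if $\gcd(r,A)<A/2$, and on $n+A\ZZ_2$ if $\gcd(r,A)=A/2$. The mean of $\chi$ on such a coset is $\chi(n)$ if $\chi$ is constant there, and $0$ otherwise. Inserting this in \eqref{eq:w} gives all entries of Table \ref{tab:2} with $A\nmid r$. For example, take $a=(1,2,2,3)$ and $\gcd(r,8)=4$, so that $n\equiv e+1\pmod8$. For $e\equiv0\ (4)$, $1\ (8)$, $2\ (4)$, $3\ (4)$ we get $\delta_2=0,2,2,1$. In the last three cases $\sigma(3D)=\frac14,\frac38,\frac38$. So $w=0,3,2,1$.

If $A\mid r$, we may take $r=0$, and then $n=e$. For $4\nmid e$ the integrand depends only on the parity of $\xi$, so $\delta_2=\frac12\big(\rho(e)+\rho(e+A/2)\big)$. For the remaining values we write $w=w(D,r)$ and split the integral according to the parity of $\xi$. This gives
\[
w(4D,0)=w(D,0)+w(D,A/2)\qquad(2A\mid D).
\]
These two rules yield the last entry of each column of Table \ref{tab:2}. The proof is complete. \qed

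\end{document}
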